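\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\DIAM}{\textnormal{\textsc{Diam-Cluster-Completion}}}
\newcommand{\Search}{\textnormal{\textbf{Search}}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}\quad}

\title{Finding a Cluster in Incomplete Data without Sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a multiset of Boolean vectors with missing entries, can $k$ of them be
completed so that their pairwise Hamming distances are at most $r$? Eiben,
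Ganian, Kanj, Ordyniak and Szeider showed that this problem is fixed-parameter
tractable parameterized by $r$ plus the deletion distance to near-completion.
We give a short, self-contained proof of their theorem. We enlarge the solution
to a maximal set of diameter at most $r$ in the entire hypercube, and observe
that such a set is a union of at most $(r+1)^{r+1}$ Hamming balls. Neither the
sunflower machinery nor the Turing kernel of the original proof is needed.
\end{abstract}

\section{Introduction}

We revisit the problem of finding many similar vectors in incomplete data. An
instance of \DIAM{} consists of integers $k,r\ge 0$ and a multiset $M$ of
vectors from $\{0,1,\square\}^d$, called \emph{rows}, in which $\square$ marks a
missing entry. The question is whether $k$ of the rows can be completed to
Boolean vectors at pairwise Hamming distance at most $r$.

The problem is NP-hard already for $r=0$, so the missing entries have to be
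restricted. Eiben, Ganian, Kanj, Ordyniak and Szeider~\cite{EGKOS22} did this
by means of the \emph{deletion distance to near-completion} $\lambda(M)$: the
least integer $\lambda\ge0$ such that at most $\lambda$ rows have more than
$\lambda$ missing entries. Their main theorem states that \DIAM{} is
fixed-parameter tractable parameterized by $r+\lambda(M)$, with no restriction
on $k$.

\runin{Results and Techniques.}
We give a simpler proof of this theorem, with a deterministic algorithm and an
explicit running time (Theorem~\ref{thm:main}).

The proof in~\cite{EGKOS22} studies the solution as a subset of the completed
data, and describes it by cores of sunflowers. Much of the work then goes into
showing that a vector which matches a core can safely join the solution, however
it was completed. We instead add to the solution as many vectors of $\{0,1\}^d$
as its diameter permits, \emph{whether or not they come from the data}. Working
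with the resulting set $P$ has three benefits.

\runin{(1)}
A single distance calculation shows that $P$ is a union of few Hamming balls
(Lemma~\ref{lem:balls}). This replaces sunflowers, saturated families and
properly defining sets of cores~\cite[Section~3.2.2]{EGKOS22}.

\runin{(2)}
The balls are subsets of $P$, so any vectors taken from them are within distance
$r$ of each other and of the rest of the solution. No exchange lemmas are
needed, and the algorithm never has to commit to a completion of a row that it
has covered.

\runin{(3)}
A ball interacts with other vectors only through its center and radius. The rows
with many missing entries can therefore be added by brute force
(Lemma~\ref{lem:finish}). This one test replaces both the Turing kernel used for
small $k$~\cite[Section~3.1]{EGKOS22} and the sunflower argument that ends the
original proof.

\smallskip
We keep the outline of the search from~\cite[Section~3.2]{EGKOS22}: guess a
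farthest pair, deduce that the solution contains a fixed fraction of the
remaining candidates, and branch on the pieces shared by many candidates.
Lemma~\ref{lem:lens} and the counting in Section~\ref{sec:search} are adapted
from that paper, as is the idea of discarding columns in which no two rows
disagree. Everything we use is proved below.

\runin{Related Work.}
Eiben et al.~\cite{EGKOS21} earlier studied partitioning incomplete data into
clusters, and Koana, Froese and Niedermeier~\cite{KFN21} studied completing all
rows subject to diameter constraints.

The proof of Lemma~\ref{lem:balls} is a version of the encoding argument by
which Erd\H{o}s and Lov\'asz~\cite{EL75} bounded the size of maximal
intersecting families. Similar search trees appear in the \textsc{Closest String}
algorithm of Gramm, Niedermeier and Rossmanith~\cite{GNR03} and in the
construction of the sunflower cores in~\cite{EGKOS22}. Maximal sets of bounded
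diameter in the hypercube have also been considered for other purposes. A theorem
of Alon, Jin and Sudakov~\cite{AJS24} implies that each of them is an
\emph{intersection} of at most $2^{r+1}$ balls of radius $r$, and Horlemann and
Ravi~\cite{HR26} use that theorem to count them; see also
Song~\cite[Appendix~F.5]{Song26}. Our contribution is the use of these sets to
shorten the proof of fixed-parameter tractability.

\section{Preliminaries}

\runin{Vector Terminology.}
We identify a vector $\vec x\in\{0,1\}^d$ with the set of coordinates in which it
is $1$. Thus $\vec 0=\emptyset$, and the Hamming distance is
$\delta(\vec x,\vec y)=|\vec x\mathbin{\triangle}\vec y|$. A \emph{completion} of
a row is obtained by replacing each $\square$ with $0$ or $1$. Rows are always
counted with multiplicity.

A \emph{cluster} is any subset of $\{0,1\}^d$ whose members are at pairwise
distance at most $r$; its members need not be related to $M$. A set
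$X\subseteq\{0,1\}^d$ \emph{covers} a row if it contains a completion of that
row, and $\cov(X)$ denotes the number of rows it covers. Hence $(M,k,r)$ is a
\textsc{Yes}-instance if and only if some cluster covers at least $k$ rows. If
$d\le r$, the whole hypercube is a cluster and the problem is trivial, so we
assume $d>r$.

We write $\lambda=\lambda(M)$. A row is \emph{light} if it has at most $\lambda$
missing entries, and so at most $2^\lambda$ completions. The other rows form the
multiset $D_M$, which has size at most $\lambda$. Both $\lambda$ and $D_M$ are
found by counting the missing entries of each row.

The \emph{ball} with center $\vec c\in\{0,1\}^d$ and integer radius $\rho\ge0$ is
$B(\vec c,\rho)=\{\vec x\in\{0,1\}^d\mid\delta(\vec c,\vec x)\le\rho\}$. Balls are
always specified by center and radius, and we treat a single vector as a ball of
radius $0$.

\begin{observation}\label{obs:test}
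A union of balls $B(\vec c_i,\rho_i)$ is a cluster if and only if
$\delta(\vec c_i,\vec c_j)+\rho_i+\rho_j\le r$ for all $i,j$, including $i=j$.
\end{observation}

\begin{proof}
The condition is sufficient by the triangle inequality. Conversely, by flipping
coordinates in which $\vec c_i$ and $\vec c_j$ agree, up to $\rho_i$ of them in
$\vec c_i$ and up to $\rho_j$ others in $\vec c_j$, we obtain members of the two
balls at distance $\min\{d,\ \delta(\vec c_i,\vec c_j)+\rho_i+\rho_j\}$. Since
$d>r$, the condition is necessary.
\end{proof}

\runin{Parameterized Complexity.}
A problem is \emph{fixed-parameter tractable} parameterized by $\kappa$ if an
algorithm solves its instances of size $n$ in time $f(\kappa)\cdot n^{\bigoh(1)}$
for some computable function $f$~\cite{Cygan15}.

\section{Finding a DIAM-Cluster in Incomplete Data}

In this section, we first show that a maximal cluster consists of few balls. We
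then explain how to add the rows of $D_M$ to a given union of balls, and finally
how to find the right balls. Throughout, we set
\[
  q=(r+1)^{r+1}.
\]

\subsection{Representing Maximal Clusters by Balls}

The \emph{balls of} a vector $\vec x\in\{0,1\}^d$ are the $2^{|\vec x|}$ balls
$B(\vec c,|\vec x\setminus\vec c\,|)$ with $\vec c\subseteq\vec x$. Each of them
contains $\vec x$.

\begin{lemma}\label{lem:balls}
Let $P$ be an inclusion-wise maximal cluster with $\vec 0\in P$. There is a
family $\BBB$ of at most $q$ balls, all contained in $P$, that includes a ball of
every $\vec x\in P$.
\end{lemma}

\begin{proof}
Since $\vec 0\in P$, all members of $P$ have size at most $r$. If a ball
$B=B(\vec c,\rho)$ is not contained in $P$, then by maximality some vector of $B$
is at distance more than $r$ from a member of $P$. For each such $B$, fix one such
member $\vec y_B\in P$. By the triangle inequality,
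$\delta(\vec c,\vec y_B)+\rho>r$.

Given $\vec x\in P$, start with $\vec c=\emptyset$. While the ball
$B=B(\vec c,|\vec x\setminus\vec c\,|)$ is not contained in $P$, add to $\vec c$
an element of $(\vec x\setminus\vec c\,)\cap\vec y_B$. There is such an element,
since otherwise
\[
  \delta(\vec x,\vec y_B)=\delta(\vec c,\vec y_B)+|\vec x\setminus\vec c\,|>r,
\]
although $\vec x$ and $\vec y_B$ both belong to $P$. The process stops, at the
latest when $\vec c=\vec x$, with a ball of $\vec x$ that is contained in $P$. Put
this ball into $\BBB$.

It remains to count. The first ball is $B(\emptyset,|\vec x|)$, which leaves $r+1$
possibilities. There are at most $r$ steps, and at each ball $B$ we either stop
or move to a ball determined by $B$ and one of the at most $r$ elements of
$\vec y_B$. Hence $|\BBB|\le(r+1)\cdot(r+1)^r=q$.
\end{proof}

\subsection{Completing the Rows of the Deletion Set}

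\begin{lemma}\label{lem:finish}
Given at most $q$ balls with union $Q$ and a multiset $E\subseteq D_M$, we can
decide in time $2^{\lambda r(q+\lambda)^2}(q+\lambda+d)^{\bigoh(1)}$ whether some
cluster contains $Q$ and covers all rows of $E$.
\end{lemma}

\begin{proof}
Form a matrix with at most $q+\lambda$ rows from the centers of the balls and the
rows of $E$. By Observation~\ref{obs:test}, the task is to complete this matrix so
that the distances between its rows obey given upper bounds, each at most $r$.
Call a column \emph{disputed} if it contains both a $0$ and a $1$. If more than
$r(q+\lambda)^2$ columns are disputed, then some two rows have opposite entries in
more than $r$ columns, and the answer is no. Otherwise, complete each undisputed
column to a constant column. This is optimal, as the column then contributes to no
distance. At most $\lambda r(q+\lambda)^2$ missing entries remain, and we try all
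ways of filling them in.
\end{proof}

\subsection{Searching for the Balls}\label{sec:search}

If $\vec 0$ and $\vec u$ are a farthest pair in a set of vectors, then that set is
contained in
\[
  L(\vec u)=\{\vec x\in\{0,1\}^d \mid
     |\vec x|\le|\vec u| \text{ and } \delta(\vec x,\vec u)\le|\vec u|\}.
\]

\begin{lemma}[cf.~\cite{EGKOS22}]\label{lem:lens}
If $|\vec u|\le r$, then $L(\vec u)$ is a union of at most $2^r$ clusters.
\end{lemma}

\begin{proof}
Every $\vec x\in L(\vec u)$ satisfies
$|\vec u|+2|\vec x\setminus\vec u|=|\vec x|+\delta(\vec x,\vec u)\le2|\vec u|$,
and so $|\vec x\setminus\vec u|\le r/2$. Hence the members of $L(\vec u)$ that
have a given intersection with $\vec u$ form a cluster.
\end{proof}

We can now describe the algorithm. It first performs Step~1 below with
$Q=\emptyset$. It then tries every pair $\vec v,\vec u$ of completions of light
rows with $\delta(\vec v,\vec u)\le r$, allowing $\vec v=\vec u$. For each pair it
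exchanges $0$ and $1$ in all coordinates in which $\vec v$ is $1$. This preserves
distances and makes $\vec v=\vec 0$. It gives each light row a \emph{list},
consisting of the balls of all its completions that lie in $L(\vec u)$. A list has
at most $2^{\lambda+r}$ balls, and each of them covers the row. With
$N=2^r(\lambda+1)q$, the algorithm then calls $\Search(\emptyset)$, defined as
follows. It rejects if no step ever accepts.

\medskip
\noindent$\Search(\QQQ)$, where $\QQQ$ is a family of balls with union $Q$:
\begin{enumerate}
\item Let $\ell$ be the number of light rows covered by $Q$. Accept if, for some
  $E\subseteq D_M$ with $\ell+|E|\ge k$, there is a cluster that contains $Q$ and
  covers all rows of $E$.
\item Let $R$ be the multiset of light rows that are not covered by $Q$, but have
  a completion $\vec x\in L(\vec u)$ for which $Q\cup\{\vec x\}$ is a cluster.
\item If $|\QQQ|<q$ and $R\ne\emptyset$, call $\Search(\QQQ\cup\{B\})$ for every
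  ball $B$ that is on the lists of at least $|R|/N$ rows of $R$.
\end{enumerate}

\begin{theorem}\label{thm:main}
\DIAM{} can be solved in time
\[
  2^{\bigoh((\lambda+1)^3(r+1)^{2r+3})}\cdot(|M|d)^{\bigoh(1)}.
\]
In particular, it is fixed-parameter tractable parameterized by $r+\lambda(M)$.
\end{theorem}

\begin{proof}
\emph{Running time.}
The lists of the rows in $R$ have total length at most $2^{\lambda+r}|R|$, so
Step~3 makes at most $2^{\lambda+r}N$ calls. Each call adds a new ball, since $B$
covers a row that $Q$ does not, and so the recursion has depth at most $q$. Step~1
applies Lemma~\ref{lem:finish} at most $2^\lambda$ times, and Step~2 applies
Observation~\ref{obs:test} to the completions of the light rows. As there are at
most $4^\lambda|M|^2$ pairs $\vec v,\vec u$, the total time is
$(2^{\lambda+r}N)^q\cdot2^{\lambda r(q+\lambda)^2}\cdot
(2^\lambda q|M|d)^{\bigoh(1)}$, which is within the stated bound.

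\smallskip
\emph{Correctness.}
Step~1 accepts only if some cluster covers at least $k$ rows. Conversely, suppose
that $(M,k,r)$ is a \textsc{Yes}-instance. Take a cluster covering as many rows as
possible, and extend it to an inclusion-wise maximal cluster $P$. Let $W$ be the
multiset of light rows covered by $P$, and fix a completion $\vec w^*\in P$ of
each $\vec w\in W$.

Step~1 accepts as soon as $Q\subseteq P$ and $Q$ covers all of $W$: take for $E$
the rows of $D_M$ covered by $P$. If $W=\emptyset$, this happens in the initial
test. Otherwise, consider the iteration in which $\vec v,\vec u$ are a farthest
pair among the vectors $\vec w^*$, and apply the same exchange of $0$ and $1$ to
$P$ and to these vectors. Then $\vec 0\in P$, and every $\vec w^*$ lies in
$L(\vec u)$. Let $\BBB$ be the family given by Lemma~\ref{lem:balls}. Every row of
$W$ has a ball from $\BBB$ on its list.

Consider a call $\Search(\QQQ)$ with $\QQQ\subseteq\BBB$, so that $Q\subseteq P$,
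and suppose that $Q$ leaves $p\ge1$ rows of $W$ uncovered. These $p$ rows belong
to $R$, as their completions $\vec w^*$ show. Choose for each row of $R$ a
completion as in Step~2. By Lemma~\ref{lem:lens}, the chosen completions of at
least $|R|/2^r$ rows lie in one cluster, and together with $Q$ they still form a
cluster. By the choice of $P$, and since $|D_M|\le\lambda$,
\[
  \cov(Q)+|R|/2^r\ \le\ \cov(P)\ \le\ \cov(Q)+p+\lambda .
\]
Hence $|R|\le2^r(p+\lambda)\le2^r(\lambda+1)p$, that is, $p/q\ge|R|/N$.

Each of the $p$ rows has a ball from $\BBB$ on its list, and this ball is not in
$\QQQ$ because it covers the row. Thus $|\QQQ|<|\BBB|\le q$, and some
$B\in\BBB\setminus\QQQ$ is on the lists of at least $p/q\ge|R|/N$ rows of $R$.
Step~3 therefore calls $\Search(\QQQ\cup\{B\})$.

Starting from $\QQQ=\emptyset$, we can follow such calls within $\BBB$ until $Q$
covers all of $W$, at which point Step~1 accepts.
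\end{proof}

\section{Concluding Remarks}

We reproved the main theorem of~\cite{EGKOS22} by taking the solution to be
maximal in the hypercube rather than in the data. Its description by balls then
depends only on $r$, and the missing entries affect only the length of the lists,
the additive loss of $\lambda$ in the count, and the brute-force test of
Lemma~\ref{lem:finish}.

The search depends on Lemma~\ref{lem:lens}, which supplies a large competing
cluster among any collection of remaining candidates. Our argument does not
address the questions raised in~\cite{EGKOS22} about clusters of bounded radius.

\begin{thebibliography}{9}

\bibitem{AJS24}
N.~Alon, Z.~Jin, and B.~Sudakov.
The Helly number of Hamming balls and related problems.
arXiv:2405.10275, 2024.

\bibitem{Cygan15}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

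\bibitem{EGKOS21}
E.~Eiben, R.~Ganian, I.~Kanj, S.~Ordyniak, and S.~Szeider.
The parameterized complexity of clustering incomplete data.
In \emph{AAAI 2021}. arXiv:1911.01465.

\bibitem{EGKOS22}
E.~Eiben, R.~Ganian, I.~Kanj, S.~Ordyniak, and S.~Szeider.
Finding a cluster in incomplete data.
In \emph{ESA 2022}, LIPIcs 244, pages 47:1--47:14.
Section numbers refer to the full version, arXiv:2312.07628.

\bibitem{EL75}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10,
pages 609--627. North-Holland, 1975.

\bibitem{GNR03}
J.~Gramm, R.~Niedermeier, and P.~Rossmanith.
Fixed-parameter algorithms for Closest String and related problems.
\emph{Algorithmica}, 37(1):25--42, 2003.

\bibitem{HR26}
A.-L. Horlemann and A.~Ravi.
The asymptotic number of anticodes in Hamming spaces.
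arXiv:2610.31618, 2026.

\bibitem{KFN21}
T.~Koana, V.~Froese, and R.~Niedermeier.
Binary matrix completion under diameter constraints.
In \emph{STACS 2021}.

\bibitem{Song26}
Z.~Song.
Foundations of generative solvability: Common-success coverage and joint
resource frontiers.
arXiv:2611.37024, 2026.

\end{thebibliography}

\end{document}
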